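\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nb}[theo]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\d{\,\mathrm d}
\def\Q{\mathcal Q}
\def\cL{\mathcal L}
\def\T{\mathcal T}
\def\D{\mathcal D}
\def\cR{\mathcal R}
\def\cC{\mathcal C}
\newcommand{\la}[1]{\langle #1\rangle}
\newcommand{\tit}[1]{\textit{\textbf{#1}}}

\title[Granular gases in an arbitrary particle bath]{Steady states of the inelastic Boltzmann equation driven by an arbitrary particle bath}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all host distributions for which the inelastic hard-sphere Boltzmann equation driven by a particle bath has a stationary solution. The necessary and sufficient condition is one finite moment, of an explicit order $1+s<3$. When it holds, there is a stationary solution for every prescribed amplitude of a power tail. Below a coupling strength independent of the host distribution, this amplitude determines the solution. Above an explicit coupling strength, uniqueness fails among solutions of finite temperature.
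\end{abstract}

\maketitle

\section{Introduction}

A dilute granular gas is described by a Boltzmann equation for hard spheres which lose energy in each collision \cite{BP}. Such a gas needs an external source of energy to remain in a steady regime. In the spatially homogeneous case its velocity distribution solves
\begin{equation}\label{be}
\partial_t f=\tau\Q(f,f)+\mathcal G(f),
\end{equation}
where $\Q$ is the inelastic collision operator, $\tau\ge0$ is a coupling constant and $\mathcal G$ is the forcing. Steady states were constructed in \cite{GPV} for a diffusive forcing, and in \cite{MM} for the anti-drift forcing that arises in self-similar cooling.

This paper deals with the \tit{particle bath}, for which $\mathcal G=\cL$ describes collisions with a host medium of fixed distribution $\mu$. Bisi, Carrillo and Lods \cite[Theorem 5.1]{BCL} proved that, if $\mu$ has a density in every weighted Sobolev space, then for each $\tau\ge0$ there is a steady state of unit mass and finite, positive temperature, which lies in $L^p$ for all $p<\infty$. The later works known to us concern Maxwellian hosts and nearly elastic grains. They treat uniqueness \cite{BCaL}, exponential relaxation \cite{CL} and the spatially inhomogeneous problem \cite{Sa}. For the linear equation with a Maxwellian host, see \cite{LT}.

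Our aim is to replace the hypothesis of \cite{BCL} by the optimal one, and to describe the steady states. We allow $\mu$ to be any probability measure with finite first moment, other than a Dirac mass. The answer depends on an exponent $s$, the root of the explicit function \eqref{Lambda}. For $\tau>0$ it lies in $(0,2)$, and we prove the following.
\begin{itemize}
\item A steady state exists \tit{if and only if} $\int|w|^{1+s}\d\mu<\infty$ (Theorem \ref{main}). Corollary \ref{temp} gives the necessary and sufficient condition for one of finite temperature, for all $\tau\ge0$.
\item Every steady state $F$ has a density and a tail amplitude $A=\lim_{R\to\infty}R^{1+s}F(|v|>R)$, and every $A\ge0$ occurs. Consequently, when $\tau$ exceeds the explicit value $\tau_*$ of \eqref{taustar}, the steady state is never unique in the class of \cite[Theorem 5.1]{BCL}.
\item For $\tau\le\tau_0$, with $\tau_0>0$ independent of the host distribution, there is exactly one steady state for each $A\ge0$ (Theorem \ref{uniq}).
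\end{itemize}
We do not prove uniqueness at fixed $A$ for $\tau>\tau_0$, and our $\tau_0$ is not explicit.

The mechanism is a cascade. A fast grain is slowed down by the host and shares its energy with slow grains, so that a grain of speed $r$ triggers about $r^s$ collisions. Without a bath, cascades and the equation for their exponent were found formally by Ben-Naim and Machta \cite{BM}. Related phenomena are known for coagulation with a source \cite{FLNV,La} and for inhomogeneous smoothing transforms \cite{AM}. Our treatment of the tails follows the idea of implicit renewal theory \cite{Go}, and Lemma \ref{renewal} is a Markov renewal theorem of the type of \cite{Ke}. The pointwise bounds adapt Carleman's use of Newtonian potentials and plane integrals \cite{Ca}. As in \cite{GPV,BCL}, the construction starts from Tychonoff's fixed point theorem.

Section 2 introduces the model and the exponent $s$. Section 3 contains the estimates on the gain operators. In Section 4 we study the tails and moments of an arbitrary steady state. Existence is proved in Section 5 and uniqueness in Section 6.

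\section{Preliminaries}

We write $\la v=\sqrt{1+|v|^2}$, and $B_R$ for the closed ball of radius $R$ about $0$. For a measure $\rho$ on $\R^3$ we set
\[
M_p(\rho)=\int|v|^p\d\rho,\qquad \nu_\rho(x)=\int|x-v|\d\rho(v),\qquad U_\rho(x)=\int\frac{\d\rho(v)}{|x-v|}.
\]
The set of probability measures with $M_1<\infty$ is $\mathcal P_1$. The local Lipschitz constant of a function $\psi$ is denoted by $|\nabla\psi|$. The symbol $\E$ stands for expectation, $\sigma$ is uniformly distributed on $\mathbb S^2$, and $\mathrm n$ is a unit vector. Recall that $\sigma\cdot\mathrm n$ is uniform on $[-1,1]$ and that
\begin{equation}\label{newton}
r\,\E|x+r\sigma|^{-1}\le1\qquad(x\in\R^3,\ r>0).
\end{equation}

\subsection{The kinetic model}
The grains have unit mass and restitution coefficient $\epsilon\in[0,1]$. The host particles have mass $m_1>0$, and $e\in[0,1]$ is the restitution coefficient between the two species. We take the mean free path equal to $1$, which only rescales $\tau$. Put
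\[
a=\frac{1+\epsilon}4\in\Big[\frac14,\frac12\Big],\qquad \kappa=\frac{m_1}{1+m_1}\,\frac{1+e}2\in(0,1).
\]
For $\gamma\in(0,1)$ and $q=v-w$, let $v_\gamma=v-\gamma q+\gamma|q|\sigma$ and
\[
K^+_\gamma\psi(v,w)=|q|\,\E\psi(v_\gamma),\qquad K_\gamma\psi(v,w)=K_\gamma^+\psi(v,w)-|q|\psi(v).
\]
The weak forms of $\cL$ and $\Q$ in \cite[Section 2.1]{BCL} have the kernels $K_\kappa$ and $K_a$.

\begin{defi}
Let $\mu\in\mathcal P_1$. A steady state is a measure $F\in\mathcal P_1$ such that
\begin{equation}\label{weak}
\iint K_\kappa\psi\d F(v)\d\mu(w)+\tau\iint K_a\psi\d F(v)\d F(w)=0
\end{equation}
for all bounded continuous $\psi$.
\end{defi}

For $\tau>0$ the loss terms make sense only if both first moments are finite, so this is the largest natural class. Identity \eqref{weak} is the equality $\tau\Q(F,F)+\cL(F)=0$ between finite measures. It extends to $|\psi|\le C\la v^p$ when $M_{1+p}(F)$ and $M_{1+p}(\mu)$ are finite. It is preserved when $F$ and $\mu$ are translated or dilated together. It also passes to weak limits under a uniform bound on a moment of order greater than $1$.

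\subsection{The cascade exponent and basic tools}
Collisions of a fast grain with particles at rest are described by the operator $\T$ defined by
\[
|v|\T\psi(v)=K_\kappa\psi(v,0)+\tau K_a\psi(v,0)+\tau K_a^+\psi(0,v).
\]
Let $X_\gamma=|(1-\gamma)\mathrm n+\gamma\sigma|$ and $Y_\gamma=\gamma|\mathrm n+\sigma|$. Their squares are uniform on $[(1-2\gamma)^2,1]$ and $[0,4\gamma^2]$ respectively, so that
\[
x_\gamma(p):=\E X_\gamma^p=\frac{1-|1-2\gamma|^{p+2}}{2\gamma(1-\gamma)(p+2)},\qquad y_\gamma(p):=\E Y_\gamma^p=\frac{2(2\gamma)^p}{p+2}.
\]
Let $m=\mathrm{law}(X_\kappa)+\tau\,\mathrm{law}(X_a)+\tau\,\mathrm{law}(Y_a)$. This measure lives on $(0,1)$ and has a density bounded by $Cx$. For radial $\psi$,
\begin{equation}\label{Trad}
\T\psi(v)=\int\psi(xv)\d m(x)-(1+\tau)\psi(v).
\end{equation}
In particular $\T|\cdot|^p=\Lambda(p)|\cdot|^p$, where
\begin{equation}\label{Lambda}
\Lambda(p)=x_\kappa(p)-1+\tau\big(x_a(p)+y_a(p)-1\big).
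\end{equation}
We have $\Lambda'<0$, $\Lambda(0)=\tau$ and $\Lambda(2)=-2\kappa(1-\kappa)-2\tau a(1-2a)<0$. Hence $\Lambda$ has a unique zero $s\in[0,2)$, and $s>0$ exactly when $\tau>0$. A computation gives $\Lambda(1)=\frac a{3(1-a)}(\tau-\tau_*)$, with
\begin{equation}\label{taustar}
\tau_*=\frac{3-\epsilon}{1+\epsilon}\cdot\frac{\bar\kappa(3-4\bar\kappa)}{1-\bar\kappa},\qquad \bar\kappa=\min\{\kappa,1-\kappa\}.
\end{equation}
Thus $s-1$ has the sign of $\tau-\tau_*$. For instance, $\epsilon=e=m_1=1$ gives $s=2\tau/(1+\tau)$ and $\tau_*=1$.

Let $\tau>0$. Since $\Lambda(s)=0$, the formula
\[
Pu=u+(1+\tau)^{-1}|v|^{-s}\,\T(|\cdot|^su)
\]
defines a Markov kernel on $\R^3\setminus\{0\}$ which commutes with rotations and dilations. For its chain $(V_j)$, the ratios $|V_{j+1}|/|V_j|$ are independent and identically distributed in $(0,1)$. Any chain with this property satisfies
\begin{equation}\label{visits}
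\sup_{r>0}\ \sup_{V_0}\ \E\,\#\{j:\ r\le|V_j|<2r\}<\infty,
\end{equation}
because a fixed number of steps halves the speed with a fixed positive probability.

\begin{lemme}[\tit{Renewal}]\label{renewal}
Let $\tau>0$. Let $f$ be continuous, zero near the origin, and $O(|v|^{-\delta})$ for some $\delta>0$. Then $u=\sum_{j\ge0}P^jf$ is bounded, vanishes near the origin, and has a limit $\ell(f)$ at infinity. If $f\in C^1_c(\R^3\setminus\{0\})$, then $|v||\nabla u|$ is bounded and $\ell(f)=c_0\int f|v|^{-3}\d v$, where $c_0>0$ does not depend on $f$.
\end{lemme}

\begin{proof}
Boundedness follows from \eqref{visits}, and $u$ vanishes near $0$ because speeds decrease. If $g$ is the product of a rotation and a dilation, \eqref{visits} also gives
\[
\|u\circ g-u\|_\infty\le C\sum_{k\in\mathbb Z}\ \sup_{2^k\le|v|<2^{k+1}}|f(gv)-f(v)|.
\]
The right side tends to $0$ as $g$ tends to the identity, at a linear rate if $f\in C_c^1$. This proves the gradient bound. It also shows that the functions $u\circ g$ are equicontinuous on $\R^3\setminus\{0\}$.

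Let $L=\limsup_{|v|\to\infty}u(v)$. Choose $g_n$ with $|g_n\mathrm n|\to\infty$ and $u(g_n\mathrm n)\to L$. Along a subsequence, $u\circ g_n$ converges locally uniformly to a function $u_\infty$ with
\[
u_\infty\le L,\qquad u_\infty(\mathrm n)=L,\qquad Pu_\infty=u_\infty.
\]
If $u_\infty(y)=L$, then $u_\infty=L$ on the support of $P(y,\cdot)$. This support contains the nonzero points $2a(y\cdot\omega)\omega$ with $\omega\in\mathbb S^2$. Two such steps reach every $x\neq0$ with $x\cdot y\ge0$ and $|x|\le2a^2|y|$. Four steps from $\mathrm n$ therefore give $u_\infty=L$ on $B_{4a^4}\setminus\{0\}$. Hence, for each $\eta\in(0,1)$, there are arbitrarily large $r$ such that $u\ge L-\eta$ on $\{\eta r\le|v|\le r\}$.

Start the chain at $|v|>r$ and let $J$ be its entrance time in $B_r$. By \eqref{visits} and the bound on the density of $m$,
\[
u(v)=\E u(V_J)+O(r^{-\delta}),\qquad
\mathbb P(|V_J|<\eta r)\le C\,\E\sum_{j<J}\frac{\eta^2r^2}{|V_j|^2}\le C\eta^2 .
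\]
So $\liminf_{|v|\to\infty}u\ge L$, and the limit exists.

On $C_c(\R^3\setminus\{0\})$ the functional $\ell$ is positive and invariant under rotations and dilations. It is therefore a multiple of $|v|^{-3}\d v$. The last estimate shows that the multiple is not zero.
\end{proof}

\section{Regularity of gain operators}

For $p>0$, let $\cC_p$ be the space of continuous functions $\psi$, locally Lipschitz away from $0$, such that $\psi(0)=0$ and
\[
\|\psi\|_{(p)}:=\sup_{v\ne0}|v|^{1-p}|\nabla\psi(v)|<\infty.
\]
We measure the error made in treating one collision partner as being at rest by
\[
R_\gamma\psi(v,w)=K_\gamma\psi(v,0)+K_\gamma\psi(0,w)-K_\gamma\psi(v,w).
\]
Let $R_\gamma^+\psi$ be the same expression with $K_\gamma^+$ in place of $K_\gamma$. If $\psi(0)=0$, then
\begin{equation}\label{RR}
R_\gamma\psi=R_\gamma^+\psi+(|v-w|-|v|)\psi(v).
\end{equation}

\begin{lemme}[\tit{Action on test functions}]\label{gain}
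If $\|\psi\|_{(p)}\le1$, then
\[
|\nabla_{v,w}K_\gamma^+\psi|\le C(|v|+|w|)^p,\qquad |R^+_\gamma\psi|\le C\min\{|v|,|w|\}\max\{|v|,|w|\}^p.
\]
In particular $|R_\gamma\psi|\le C(|v|^p|w|+|v||w|^p)$. If $p\le1$, both $|R^+_\gamma\psi|$ and $|R_\gamma\psi|$ are at most $C|v|^p|w|$. The constants depend only on $p$ and a positive lower bound for $\gamma$.
\end{lemme}

\begin{proof}
We have $|\psi(v)|\le|v|^p/p$ and $|v_\gamma|\le2(|v|+|w|)$. By the chain rule,
\[
|\nabla_{v,w}K_\gamma^+\psi|\le C\,\E|v_\gamma|^p+C|q|\,\E|v_\gamma|^{p-1}.
\]
This gives the first bound when $p\ge1$. When $p<1$, Jensen's inequality and \eqref{newton} give $\E|v_\gamma|^{p-1}\le(\gamma|q|)^{p-1}$, with the same conclusion.

If $|w|\le|v|$, both $K_\gamma^+\psi(v,w)-K_\gamma^+\psi(v,0)$ and $K_\gamma^+\psi(0,w)$ are $O(|w||v|^p)$. The case $|v|\le|w|$ is symmetric. The remaining bounds follow from \eqref{RR}.
\end{proof}

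\begin{propo}[\tit{Pointwise bounds}]\label{density}
Let $\tau\ge0$ and suppose that $\mu$ is not a Dirac mass. Then every steady state has a density, and almost everywhere
\[
\la vF(v)\le C\quad\text{if }\kappa\ne\tfrac12,\qquad \la vF(v)\le C\big(1+U_\mu(v)\big)\quad\text{if }\kappa=\tfrac12 .
\]
\end{propo}

\begin{proof}
The collision frequency satisfies $\nu:=\nu_\mu+\tau\nu_F\ge c\la v$ for some $c>0$. For Borel $\psi\ge0$, \eqref{weak} reads
\begin{equation}\label{gainloss}
\int\psi\,\nu\d F=\iint K_\kappa^+\psi\d F\d\mu+\tau\iint K_a^+\psi\d F\d F.
\end{equation}
Write $K_\gamma^+\psi=\gamma^{-1}r\,\E\psi(y+r\sigma)$, with $y=(1-\gamma)v+\gamma w$ and $r=\gamma|q|$. We claim that, for all points $z$, unit vectors $\mathrm n$ and intervals $I$,
\begin{equation}\label{three}
U_F(z)\le C,\qquad F(v\cdot\mathrm n\in I)\le C|I|,\qquad F(|v-z|^2\in I)\le C|I|.
\end{equation}
The first bound follows from \eqref{gainloss} and \eqref{newton}. The second holds because $(y+r\sigma)\cdot\mathrm n$ is uniform on an interval of length $2r$. For the third, $|y+r\sigma-z|^2$ is uniform on an interval of length $4r|y-z|$, and $\int|y-z|^{-1}\d F(v)\le C$ by the first bound.

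Now let $0\le\psi\in C_c(\R^3)$, and set
\[
H_x(v,w)=|x-y|^2-r^2=|x-v|^2+2\gamma(x-v)\cdot(v-w).
\]
Polar coordinates about $y$ give
\[
K_\gamma^+\psi(v,w)=\lim_{\eta\downarrow0}\frac1{2\pi\gamma\eta}\int\psi(x)\mathbf 1_{\{0\le H_x(v,w)\le\eta\}}\d x.
\]
By Fatou's lemma, the measure $\psi\mapsto\iint K_\gamma^+\psi\d F\d\rho$ has a density at most
\[
\frac1{2\pi\gamma}\,\sup_{\eta>0}\ \eta^{-1}(F\otimes\rho)(0\le H_x\le\eta).
\]
We estimate this supremum with \eqref{three} in three cases.
\begin{itemize}
\item If $\rho=F$, integrate first in $w$. The function $H_x$ is affine in $w$ with slope $2\gamma|x-v|$, so we get $CU_F(x)\le C$.
\item If $\rho=\mu$ and $\gamma=\kappa\ne\frac12$, integrate first in $v$. Here $H_x=(1-2\kappa)|v-z|^2+\text{const}$ for some $z=z(x,w)$, so we get a constant.
\item If $\rho=\mu$ and $\gamma=\frac12$, then $H_x=(x-v)\cdot(x-w)$, so we get $CU_\mu(x)$.
\end{itemize}
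The result follows from \eqref{gainloss}.
\end{proof}

\begin{nb}\label{Lp}
Thus $F\in L^1\cap L^\infty$ if $\kappa\ne\frac12$ or if $U_\mu$ is bounded, in particular if $\mu$ has a bounded density. In all cases $F\in L^p$ for $1\le p<3$, since $U_\mu\in L^p+L^\infty$. This exponent is sharp. If $\kappa=\frac12$ and $\mu$ has an atom at $0$, then $K_{1/2}^+\mathbf 1_{B_\delta}(v,0)=\min\{|v|,\delta^2/|v|\}$. So \eqref{gainloss} gives $F(B_\delta)\ge c\delta^2$ for small $\delta$, which excludes $F\in L^3$.
\end{nb}

\section{A priori estimates for steady states}

In this section $F$ is any steady state, $\mu$ may be a Dirac mass, and $N=M_1(F)+M_1(\mu)$. For $\psi(0)=0$ we set, whenever the integrals converge,
\begin{align*}
\cR[\psi]&=\iint R_\kappa\psi\d F\d\mu+\tau\iint R_a\psi\d F\d F,\\
\D[\psi]&=\cR[\psi]-\int K_\kappa^+\psi(0,w)\d\mu(w)-\int|v|\T\psi\d F .
\end{align*}
Equation \eqref{weak} says that $\D[\psi]=0$ for bounded $\psi$. By Lemma \ref{gain},
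\begin{equation}\label{Rbound}
|\cR[\psi]|\le C\|\psi\|_{(p)}\,N\big(M_p(F)+M_p(\mu)\big).
\end{equation}

\subsection{Tail bound and flux}

\begin{propo}[\tit{Universal tail bound}]\label{tail}
Let $\tau>0$. There is $C=C(\kappa,\epsilon,\tau)$ such that
\begin{equation}\label{tailb}
M_{1+s}(\mu)+\sup_{R>0}R^s\int_{|v|>R}|v|\d F\le CN^{1+s}.
\end{equation}
In particular $M_p(F)\le C_pN^p$ for $p<1+s$. Moreover the flux
\begin{equation}\label{flux}
\Phi(F):=\D[|\cdot|^s]=\cR[|\cdot|^s]-y_\kappa(s)M_{1+s}(\mu)
\end{equation}
is finite and nonnegative.
\end{propo}

\begin{proof}
Let $0<p\le s$ and $\psi_R=\min\{|v|,R\}^p$. Then $\|\psi_R\|_{(p)}\le p$ and $\psi_R(xv)\ge x^p\psi_R(v)$ for $0<x<1$. Hence \eqref{Trad} gives $\T\psi_R\ge\Lambda(p)\psi_R\ge0$. Stationarity reads
\begin{equation}\label{bal}
\int|v|\T\psi_R\d F+\int|w|\,\E\psi_R(Y_\kappa w)\d\mu=\cR[\psi_R].
\end{equation}

We first check that $M_s(F)+M_s(\mu)\le CN^s$. For $s\le1$ this is Jensen's inequality. For $s>1$, take $p=1$ in \eqref{bal} and let $R\to\infty$. By \eqref{Rbound},
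\[
\Lambda(1)M_2(F)+y_\kappa(1)M_2(\mu)\le CN^2.
\]
Since $\Lambda(1)>0$ and $s<2$, the claim follows.

Now take $p=s$. The right side of \eqref{bal} is at most $CN^{1+s}$. For $|v|>2R$ we have, since $\int x^s\d m=1+\tau$,
\[
\T\psi_R(v)\ge R^s\int\big(\min\{2x,1\}^s-x^s\big)\d m(x)=cR^s,\qquad c>0.
\]
The second term in \eqref{bal} increases to $y_\kappa(s)M_{1+s}(\mu)$. This proves \eqref{tailb}. Finally, $\cR[\psi_R]\to\cR[|\cdot|^s]$ by dominated convergence, so that $\Phi(F)=\lim_{R}\int|v|\T\psi_R\d F\ge0$.
\end{proof}

\begin{lemme}\label{defect}
Let $\tau>0$ and let $\psi$ be a finite sum of functions from spaces $\cC_p$ with $0<p<1+s$. If $|v|\T\psi\in L^1(F)$ and $\psi(v)/|v|^s\to\ell$ at infinity, then $\D[\psi]=\ell\,\Phi(F)$.
\end{lemme}

\begin{proof}
Subtracting $\ell|v|^s$, we may assume $\ell=0$. Let $\chi$ be smooth, equal to $1$ on $B_1$ and supported in $B_2$. Put $\psi_R=\chi(\cdot/R)\psi$, so that $\D[\psi_R]=0$. The cutoff is bounded on each $\cC_p$, uniformly in $R$. Hence the first two terms of $\D[\psi_R]$ tend to those of $\D[\psi]$ by dominated convergence.

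On $B_R$ we have $\T\psi_R=\T\psi$. Outside $B_R$ we have $|\T\psi_R|\le C\sup_{B_{2R}}|\psi|=o(R^s)$, and this region contributes $o(1)$ by \eqref{tailb}.
\end{proof}

\subsection{Asymptotics of the tail}

\begin{propo}[\tit{Tail amplitude}]\label{amp}
Let $\tau>0$. The limit
\[
A(F)=\lim_{R\to\infty}R^{1+s}F(|v|>R)
\]
exists and equals $c_1\Phi(F)$, where $c_1=c_1(\kappa,\epsilon,\tau)>0$. Moreover, for $g\in C_c(\R^3\setminus\{0\})$,
\begin{equation}\label{iso}
\lim_{R\to\infty}R^{1+s}\int g(v/R)\d F=\frac{(1+s)A(F)}{4\pi}\int\frac{g(v)}{|v|^{4+s}}\d v .
\end{equation}
\end{propo}

\begin{proof}
Let $f\in C_c^1(\R^3\setminus\{0\})$, let $u$ be given by Lemma \ref{renewal}, and put $\psi_R=|v|^su(v/R)$. These functions are bounded in $\cC_s$ and vanish on a ball of radius proportional to $R$. They satisfy $\T\psi_R=-(1+\tau)|v|^sf(v/R)$. By Lemma \ref{defect}, $\D[\psi_R]=\ell(f)\Phi(F)$. The first two terms of $\D[\psi_R]$ tend to $0$ by dominated convergence, so
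\[
(1+\tau)\int|v|^{1+s}f(v/R)\d F\longrightarrow c_0\Phi(F)\int f|v|^{-3}\d v.
\]
Take $f=g|v|^{-1-s}$. This gives \eqref{iso} with $c_1\Phi(F)$ in place of $A(F)$, where $c_1=4\pi c_0/((1+\tau)(1+s))$. By \eqref{tailb}, the convergence extends to all $g\in C_c(\R^3\setminus\{0\})$ and to $g=\mathbf 1_{\{|v|>1\}}$.
\end{proof}

\subsection{Moments}

\begin{propo}[\tit{Optimal moments}]\label{mom}
Suppose that $\tau=0$, or that $\tau>0$ and $A(F)=0$.
\begin{enumerate}
\item[i)] For $p>s$, $M_{1+p}(F)<\infty$ if and only if $M_{1+p}(\mu)<\infty$.
\item[ii)] For $\tau>0$, $M_{1+s}(F)<\infty$ if and only if $\int|w|^{1+s}\log\la w\d\mu<\infty$.
\end{enumerate}
\end{propo}

\begin{proof}
i) We have $K_\kappa^+|\cdot|^p\ge\frac12\kappa^p|v-w|^{1+p}$. So \eqref{gainloss} shows that $M_{1+p}(F)<\infty$ implies $M_{1+p}(\mu)<\infty$.

Conversely, let $M_{1+p}(\mu)<\infty$, and assume first that $M_p(F)<\infty$. The function $\psi=|v|^s\min\{|v|,R\}^{p-s}$ is a bounded function plus a multiple of $|v|^s$. Hence $\D[\psi]=0$, because $\Phi(F)=0$ if $\tau>0$ and $\psi$ is bounded if $\tau=0$. Since $\psi(xv)\le x^s\psi(v)$ for $0<x<1$, we have $\T\psi\le0$. Also $\T\psi=\Lambda(p)|v|^p$ on $B_R$, and $\|\psi\|_{(p)}\le p$. Therefore
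\[
|\Lambda(p)|\int_{B_R}|v|^{1+p}\d F\le y_\kappa(p)M_{1+p}(\mu)+CN\big(M_p(F)+M_p(\mu)\big),
\]
and $M_{1+p}(F)<\infty$. The extra assumption holds for $p\le s+\frac12$, and it is removed by induction on $p$ in steps of $\frac12$.

ii) For $3s/4\le p<s$ let $\psi_p=(|v|^s-|v|^p)/(s-p)$. Cutting it at $|v|=1$, where it vanishes, we write $\psi_p$ as the sum of a function bounded in $\cC_{s/2}$ and a function bounded in $\cC_{s+1/2}$, uniformly in $p$. Thus $\cR[\psi_p]=O(1)$. By Lemma \ref{defect}, $\D[\psi_p]=0$, that is,
\[
\frac{\Lambda(p)}{s-p}M_{1+p}(F)=\int|w|\,\E\psi_p(Y_\kappa w)\d\mu+O(1).
\]
As $p\uparrow s$, the factor on the left tends to $|\Lambda'(s)|>0$, and $\psi_p$ increases to $|v|^s\log|v|$. Monotone convergence concludes the proof.
\end{proof}

\section{Existence of stationary states}

We can now state the main result.

\begin{theo}[\tit{Optimal condition for existence}]\label{main}
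Let $\kappa\in(0,1)$, $\epsilon\in[0,1]$ and $\tau>0$, and let $s\in(0,2)$ be the zero of \eqref{Lambda}. Let $\mu\in\mathcal P_1$ be different from a Dirac mass. A steady state exists if and only if
\[
\int_{\R^3}|w|^{1+s}\d\mu(w)<\infty.
\]
In that case, for every $A\ge0$ there is a steady state $F$ with
\[
\lim_{R\to\infty}R^{1+s}F(|v|>R)=A.
\]
Every steady state has such a limit, and has a density satisfying the bounds of Proposition \ref{density}.
\end{theo}

The proof rests on two lemmas. Both use the elementary identities
\begin{equation}\label{energy}
\begin{gathered}
\E|v_\kappa|^2-|v|^2=-2\kappa(1-\kappa)|q|^2-2\kappa\,q\cdot w,\\
\big(\E|v_a|^2-|v|^2\big)+\big(v\leftrightarrow w\big)=-2a(1-2a)|q|^2\le0.
\end{gathered}
\end{equation}

\begin{lemme}\label{compact}
If $\tau\ge0$ and $\mu$ has compact support, there is a steady state with $M_3(F)<\infty$.
\end{lemme}

\begin{proof}
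For $n\ge1$, let $W_n[F,\psi]$ be the left side of \eqref{weak} with the rate $|q|$ replaced by $b_n=\min\{|q|,n\}$. Define $\mathcal S_nF$ by
\[
\int\psi\d(\mathcal S_nF)=\int\psi\d F+\frac{W_n[F,\psi]}{(1+\tau)n}.
\]
The map $\mathcal S_n$ sends probability measures to probability measures and is weakly continuous.

Let $k=\kappa(1-\kappa)$. On the support of $\mu$ we have $b_n|q|^2\ge|q|^2-1\ge\frac12|v|^2-C$. So \eqref{energy} gives, with constants independent of $n$,
\[
W_n[F,|\cdot|^2]\le C_1-\frac k2\iint b_n|q|^2\d F\d\mu\le C_2-\frac k4M_2(F).
\]
Hence $\mathcal S_n$ preserves the convex, weakly compact set $\{M_2\le4C_2/k\}$. By Tychonoff's theorem it has a fixed point $F_n$ there, and $\iint b_n|q|^2\d F_n\d\mu\le2C_1/k$. Since $0\le|q|-b_n\le|q|^2/n$, any weak limit point of $(F_n)$ is a steady state. Its third moment is finite by Fatou's lemma.
\end{proof}

\begin{lemme}[\tit{Compactness and control of the scale}]\label{scale}
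Let $\tau>0$.
\begin{enumerate}
\item[i)] Let $F_n$ be steady states for hosts $\mu_n$, with $M_1(F_n)+M_1(\mu_n)$ bounded. Along a subsequence, $F_n$ and $\mu_n$ converge weakly to a steady state $F$ and its host $\mu$. Moreover $M_1(F_n)\to M_1(F)$ and
\[
\Phi(F_n)+y_\kappa(s)M_{1+s}(\mu_n)\longrightarrow\Phi(F)+y_\kappa(s)M_{1+s}(\mu).
\]
\item[ii)] There is $C=C(\kappa,\epsilon,\tau)$ such that, for every host and every steady state,
\[
M_1(F)^{1+s}\le C\big(\Phi(F)+M_{1+s}(\mu)\big).
\]
\end{enumerate}
\end{lemme}

\begin{proof}
i) By Proposition \ref{tail}, the moments of $F_n$ and $\mu_n$ of any order less than $1+s$ are bounded. This gives the convergence. By \eqref{flux}, the displayed quantity is $\cR[|\cdot|^s]$. Its integrands are continuous and grow at most like the power $\max\{1,s\}<1+s$ in each variable, so it passes to the limit.

ii) The inequality is invariant under dilations. If it fails, there is a sequence with $M_1(F_n)=1$ and $\Phi(F_n)+M_{1+s}(\mu_n)\to0$. By i), we obtain a steady state $F$ for the host $\delta_0$ with $M_1(F)=1$ and $\Phi(F)=0$. Proposition \ref{mom} gives $M_3(F)<\infty$. We may thus take $\psi=|v|^2$ in \eqref{weak}, and \eqref{energy} yields $0\le-2\kappa(1-\kappa)M_3(F)$. Hence $F=\delta_0$, a contradiction.
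\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The necessity of the condition and the last assertion are contained in Propositions \ref{tail}, \ref{amp} and \ref{density}.

Suppose that $M_{1+s}(\mu)<\infty$, and let $A\ge0$. Put $J=A/(c_1y_\kappa(s))$. Let $\tilde\mu_n$ be the image of $\mu$ under the radial projection onto $B_n$, and for large $n$ set
\[
\mu_n=(1-Jn^{-1-s})\,\tilde\mu_n+Jn^{-1-s}\delta_{n\mathrm n}.
\]
Then $\mu_n\to\mu$ weakly and $M_{1+s}(\mu_n)\to M_{1+s}(\mu)+J$. Lemma \ref{compact} provides steady states $F_n$ for $\mu_n$ with finite third moment. Since $s<2$, we have $A(F_n)=0$, so $\Phi(F_n)=0$.

By Lemma \ref{scale} ii), $M_1(F_n)$ is bounded. By Lemma \ref{scale} i), a subsequence converges to a steady state $F$ for $\mu$ with $\Phi(F)=y_\kappa(s)J$. This means that $A(F)=A$.
\end{proof}

We next turn to the class considered in \cite{BCL}. Its $L^p$ requirement is covered by Remark \ref{Lp}, and the temperature of a density is positive.

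\begin{cor}[\tit{Steady states of finite temperature}]\label{temp}
Let $\tau\ge0$ and let $\mu\in\mathcal P_1$ be different from a Dirac mass. A steady state with $M_2(F)<\infty$ exists if and only if
\[
\begin{cases}
\int|w|^2\d\mu<\infty&\text{when }0\le\tau<\tau_*,\\[2pt]
\int|w|^2\log\la w\d\mu<\infty&\text{when }\tau=\tau_*,\\[2pt]
\int|w|^{1+s}\d\mu<\infty&\text{when }\tau>\tau_*.
\end{cases}
\]
When $0<\tau\le\tau_*$, every such steady state has $A(F)=0$. When $\tau>\tau_*$, all steady states have finite temperature, so there are either none or uncountably many.
\end{cor}

\begin{proof}
If $\tau>\tau_*$, then $2<1+s$, and we apply Theorem \ref{main} and Proposition \ref{tail}. If $0<\tau\le\tau_*$, then $M_2(F)<\infty$ forces $A(F)=0$, and we apply Theorem \ref{main} and Proposition \ref{mom}.

If $\tau=0$, necessity follows from Proposition \ref{mom}. For sufficiency, let $F_n$ be given by Lemma \ref{compact} for the host $\tilde\mu_n$. The identity $\D[|\cdot|]=0$ and Lemma \ref{gain} give
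\[
|\Lambda(1)|M_2(F_n)\le y_\kappa(1)M_2(\mu)+CM_1(F_n)M_1(\mu).
\]
So $M_2(F_n)$ is bounded, and we pass to the limit.
\end{proof}

\begin{nb}
The non-uniqueness includes Maxwellian hosts. The setting of \cite{BCaL} is $\tau=m_1=1$. If $e<1$ and $\epsilon$ is close to $1$, then \eqref{taustar} gives $\tau_*<1$. The uniqueness statement \cite[Theorem 1.1]{BCaL}, which is formulated for finite energy, must therefore be read in a smaller class, such as that of the exponentially decaying solutions used in its proof.
\end{nb}

\section{Uniqueness of the steady state}

We finally show that, for weak coupling, Theorem \ref{main} accounts for all steady states.

\begin{theo}[\tit{Classification for weak coupling}]\label{uniq}
For every $\kappa\in(0,1)$ there is $\tau_0=\tau_0(\kappa)>0$ with the following property. Let $0<\tau\le\tau_0$ and $\epsilon\in[0,1]$, and let $\mu\in\mathcal P_1$ be any host other than a Dirac mass. Then two steady states with the same tail amplitude coincide. Hence, if $M_{1+s}(\mu)<\infty$, the map $F\mapsto A(F)$ is a bijection from the set of steady states onto $[0,\infty)$. There is at most one steady state of finite temperature.
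\end{theo}

The main ingredient is an estimate for the dual of $\cL$ which is uniform in the host. Set
\[
\beta=\frac{1-x_\kappa(1)}8,\qquad p=1-\beta\in(0,1).
\]
For $r>0$, let $\mathcal X_r$ be the Banach space of locally Lipschitz functions with $\psi(0)=0$ and $\|\psi\|_r:=\sup\la v^{1-r}|\nabla\psi|<\infty$. Note that $\|\psi\|_{(p)}\le\|\psi\|_p$.

Let $\mathfrak M$ be the set of $\mu\in\mathcal P_1$ with $M_1(\mu)\le1$ for which $\nu_\mu$ is minimal at $0$. For $\mu\in\mathfrak M$ and $\theta\in[0,1]$, define
\begin{gather*}
\omega_\mu=1+\nu_\mu-\nu_\mu(0),\qquad G_\mu\psi(v)=\int\big[K_\kappa^+\psi(v,w)-K_\kappa^+\psi(0,w)\big]\d\mu(w),\\
\mathcal B_{\mu,\theta}\psi=\omega_\mu\psi-\theta G_\mu\psi .
\end{gather*}
The function $\omega_\mu$ is $1$-Lipschitz, and
\[
\omega_\mu\ge\max\{1,\nu_\mu\},\qquad \big|\omega_\mu-|v|\big|\le1,\qquad \omega_\mu\ge\la v/3.
\]
By Lemma \ref{gain}, $\mathcal B_{\mu,\theta}$ is bounded from $\mathcal X_p$ to $\mathcal X_{p+1}$.

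\begin{propo}[\tit{Uniform invertibility}]\label{inv}
For $\mu\in\mathfrak M$, the operator $\mathcal B_{\mu,1}:\mathcal X_p\to\mathcal X_{p+1}$ is invertible. The norm of its inverse is bounded by a constant depending only on $\kappa$.
\end{propo}

\begin{proof}
Multiplication by $\omega_\mu$ is an isomorphism from $\mathcal X_p$ to $\mathcal X_{p+1}$. By the method of continuity in $\theta$, it suffices to prove that
\begin{equation}\label{apriori}
\|\psi\|_p\le C\|\phi\|_{p+1},\qquad \phi=\mathcal B_{\mu,\theta}\psi,
\end{equation}
uniformly in $\mu$ and $\theta$. Write $[\psi]=\sup\la v^{-p}|\psi|$.

\textit{Step 1: gradient bound.} The derivative of $v_\kappa$ with respect to $v$ in the direction $\mathrm n$ is $\xi=(1-\kappa)\mathrm n+\kappa t\sigma$, where $t=\mathrm n\cdot q/|q|\in[-1,1]$. We have $|\xi|\le1$. Since $\E|\xi|$ is even and convex in $t$, we also have $\E|\xi|\le x_\kappa(1)=1-8\beta$.

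Next, $\E(\la v/\la{v_\kappa})\le4$. Indeed, if $4\kappa|q|\le\la v$ then $\la{v_\kappa}\ge\la v/2$, and otherwise \eqref{newton} applies. Using $z^\beta\le1+\beta z$, we get
\[
\E\,|\xi|\la{v_\kappa}^{-\beta}\le(1-4\beta)\la v^{-\beta}.
\]
Consequently
\[
|\nabla G_\mu\psi|\le(1-4\beta)\,\nu_\mu\la v^{-\beta}\|\psi\|_p+C[\psi]\la v^p.
\]
From $\omega_\mu\psi=\phi+\theta G_\mu\psi$ we have $\omega_\mu|\nabla\psi|\le|\psi|+|\nabla\phi|+|\nabla G_\mu\psi|$. Dividing by $\omega_\mu\la v^{-\beta}$ and absorbing the leading term, we obtain
\begin{equation}\label{LY}
\|\psi\|_p\le C\big([\psi]+\|\phi\|_{p+1}\big).
\end{equation}

\textit{Step 2: large velocities.} Let $T\psi(v)=\E\psi((1-\kappa)v+\kappa|v|\sigma)$. The bound on $R_\kappa^+$ gives $G_\mu\psi=|v|T\psi+O(\|\psi\|_p|v|^p)$. Thus, for $|v|\ge1$,
\[
|\psi|\le T|\psi|+C\|\phi\|_{p+1}|v|^p+C\|\psi\|_p|v|^{-\beta}.
\]
Iterate this inequality along the chain with kernel $T$ until it enters $B_1$. The terms in $|v|^p$ form a geometric series of ratio $x_\kappa(p)<1$. The terms in $|v|^{-\beta}$ have a bounded sum by \eqref{visits}. Hence
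\begin{equation}\label{far}
|\psi(v)|\le C\|\psi\|_p+C\|\phi\|_{p+1}|v|^p.
\end{equation}

\textit{Step 3: compactness.} Suppose that \eqref{apriori} fails. Then there are $\mu_n,\theta_n,\psi_n$ with $\|\psi_n\|_p=1$ and $\|\phi_n\|_{p+1}\to0$. We may assume that $\theta_n\to\theta$, that $\mu_n\to\mu$ weakly, and that $\psi_n\to\psi$ locally uniformly. By \eqref{far}, $\psi$ is bounded and $[\psi_n-\psi]\to0$. By \eqref{LY}, $\psi\not\equiv0$.

For fixed $v$, the function $|v-w|-|w|$ is bounded and continuous in $w$. So $\omega_{\mu_n}\to\omega_\mu$ and $\mu\in\mathfrak M$. The integrands defining $G_{\mu_n}\psi_n(v)$ converge locally uniformly in $w$ and are $O(\la w^p)$ with $p<1$. Therefore $\mathcal B_{\mu,\theta}\psi=0$. With the notation $\cL^*\psi=\int K_\kappa\psi(\cdot,w)\d\mu(w)$, this reads
\begin{equation}\label{liou}
\theta\cL^*\psi=c+k\psi,\qquad k=(1-\theta)\omega_\mu+\theta\big(1-M_1(\mu)\big)\ge0,
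\end{equation}
where $c$ is a constant. It remains to show that \eqref{liou} and $\psi(0)=0$ force $\psi\equiv0$.

\textit{Step 4: maximum principle.} Choose $R_j\ge4^j$ with $\int|w|\min\{2|w|/R_j,1\}\d\mu\le2^{-j}$, and let
\[
V(v)=1-(1+|v|)^{-1/4}+\sum_{j\ge1}\min\{|v|/R_j,1\}.
\]
Then $V\in\cC_{1/2}$ is radially increasing, $V\to\infty$, and $\int K_\kappa^+V(0,w)\d\mu<\infty$. Its first part ensures that $|v|(TV-V)\le-c'|v|^{3/4}$ for $|v|\ge1$, with $c'>0$. By Lemma \ref{gain},
\[
\cL^*V\le|v|(TV-V)+C+C|v|^{1/2}.
\]
So $\cL^*V$ is bounded above, and is negative outside a ball.

Changing the sign of $\psi$ if necessary, assume $c\ge0$. Let $z_\eta$ be a maximum point of $\psi-\eta V$, for $\eta>0$. Then $\psi(z_\eta)\ge0$, and $\psi(z_\eta)\to\sup\psi$ as $\eta\to0$. Since $\cL^*(\psi-\eta V)(z_\eta)\le0$,
\begin{equation}\label{maxp}
0\le c+k(z_\eta)\psi(z_\eta)\le\theta\eta\,\cL^*V(z_\eta)\le C\eta.
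\end{equation}
Thus $c=0$, and \eqref{maxp} applies to both $\psi$ and $-\psi$. If $\inf k>0$, it gives $\psi\equiv0$.

Otherwise $\theta=1$ and $k\equiv0$. Then \eqref{maxp} keeps $z_\eta$ in a fixed ball, so $\psi$ attains its maximum at some point $v$. Fix $w$ in the support of $\mu$. As $\cL^*\psi(v)=0$, every point $v_\kappa$ is again a maximum point. The choice $\sigma=-q/|q|$ gives the point $w+(1-2\kappa)(v-w)$. Iterating, we find $\psi(w)=\max\psi$. In the same way $\psi(w)=\min\psi$. So $\psi\equiv0$, and this contradiction proves \eqref{apriori}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
Let $F_1,F_2$ be steady states with the same amplitude, and let $S=(F_1+F_2)/2$. Equality of amplitudes is preserved by translations and dilations. We may therefore assume that $\nu_\mu$ is minimal at $0$ and that
\[
M_1(\mu)+\tau M_1(S)=1.
\]
Then $\mu\in\mathfrak M$ and $\omega_\mu=\nu_\mu+\tau M_1(S)$. For $\psi\in\mathcal X_p$, set
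\begin{equation}\label{Aop}
\mathcal A\psi(v)=|v|\T\psi(v)-\int R_\kappa\psi(v,w)\d\mu(w)-\tau\int\big[R_a\psi(v,w)+R_a\psi(w,v)\big]\d S(w).
\end{equation}

\textit{Step 1: $\mathcal A$ is onto.} Expanding the remainders gives $\mathcal A=-\mathcal B_{\mu,1}+\tau\mathcal E$. Here $\mathcal E\psi(v)=\int[I(v,w)-I(0,w)]\d S(w)$, with
\[
I(v,w)=K_a^+\psi(v,w)+K_a^+\psi(w,v)-(|v-w|-|w|)\big(\psi(v)+\psi(w)\big).
\]
By Lemma \ref{gain}, $|\nabla_vI|\le C\|\psi\|_p(\la v^p+|w|^p)$. Moreover $M_p(S)\le M_1(S)^p\le\tau^{-p}$. Hence
\[
\|\tau\mathcal E\psi\|_{p+1}\le C(\tau+\tau^\beta)\|\psi\|_p,
\]
with $C$ depending only on $\kappa$. By Proposition \ref{inv}, there is $\tau_0(\kappa)>0$ such that $\mathcal A:\mathcal X_p\to\mathcal X_{p+1}$ is invertible for $\tau\le\tau_0$. We choose $\tau_0<\bar\kappa(3-4\bar\kappa)/(1-\bar\kappa)$, so that $\tau_0<\tau_*$ for every $\epsilon$.

Fix $\phi\in C_c^\infty(\R^3)$, and let $\psi\in\mathcal X_p$ solve $\mathcal A\psi=\phi-\phi(0)$.

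\textit{Step 2: behaviour of $\psi$ at infinity.} By Lemma \ref{gain}, $R_\kappa\psi(v,w)$ and $R_a\psi(v,w)$ are $O(|v|^p|w|)$. We also have $\big||v-w|-|v|-|w|\big|\le2\min\{|v|,|w|\}$. So \eqref{RR} gives
\[
R_a\psi(w,v)=|v|\psi(w)+O(|v|^p|w|).
\]
Put $\bar\psi=\int\psi\d S$. Since $\T1=\tau$, we deduce from \eqref{Aop} that
\[
\T(\psi-\bar\psi)=O(|v|^{-\beta})\qquad\text{for }|v|\ge1.
\]
In particular $|v|\T\psi$ is integrable with respect to $F_1$ and $F_2$.

Let $\chi$ be the cutoff from the proof of Lemma \ref{defect}, and let $u=(1-\chi)(\psi-\bar\psi)|v|^{-s}$. The operator $\T$ sends bounded, compactly supported functions to functions that are $O(|v|^{-2})$. Hence $f=u-Pu$ is continuous, vanishes on $B_1$, and is $O(|v|^{-\beta-s})$. The chain of $P$ eventually enters $B_1$, where $u=0$. So $P^ju\to0$ and $u=\sum_jP^jf$. By Lemma \ref{renewal}, $\psi(v)/|v|^s$ has a finite limit $\ell$ at infinity.

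\textit{Step 3: conclusion.} Let $\D_1,\D_2$ be the functionals $\D$ of $F_1,F_2$, and let $h=F_1-F_2$. We have $F_1\otimes F_1-F_2\otimes F_2=h\otimes S+S\otimes h$. By \eqref{Aop}, Lemma \ref{defect} and Proposition \ref{amp},
\[
\int\phi\d h=\int\mathcal A\psi\d h=\D_2[\psi]-\D_1[\psi]=\ell\,\big(\Phi(F_2)-\Phi(F_1)\big)=0 .
\]
Since $\phi$ is arbitrary, $F_1=F_2$. The last two assertions follow from Theorem \ref{main} and Corollary \ref{temp}.
\end{proof}

\end{document}
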